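\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Distinct Fringe Subtrees in Pratt Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pratt tree of a prime $p$ has root $p$, and its branches are the Pratt trees of the primes dividing $p-1$. Its distinct fringe subtrees correspond to the primes that occur in Pratt's primality certificate for $p$. We prove that their number has order $\log p/\log\log p$ for almost all $p$; the previous bounds were $(\log p)^{1/2-o(1)}$ and $O(\log p)$. We also determine the typical cost of the certificate, a question that goes back to Pomerance. Its length and the number of modular multiplications needed to check it both have order $\log p\log\log p$. Measured in bit operations, however, these multiplications cost on average only a constant times as much as one exponentiation modulo $p$. All results are unconditional.
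\end{abstract}
\maketitle

\section{Introduction}

The \emph{Pratt tree} $T(p)$ of a prime $p$ has a root labelled $p$ and one branch $T(q)$ for every prime $q$ dividing $p-1$. Thus the \emph{fringe subtree} hanging from a vertex with label $q$ is a copy of $T(q)$, and counting distinct fringe subtrees means counting distinct labels. For a positive integer $n$, we write $T(n)$ for the forest of the trees $T(q)$ with $q\mid n$, and $\cD(n)$ for its set of labels. This is also the set of primes that divide some term of the \emph{Euler chain} $n,\varphi(n),\varphi(\varphi(n)),\ldots$, which was studied by Erd\H{o}s, Granville, Pomerance and Spiro \cite{EGPS}.

These trees come from computer science. An odd number $q>1$ is prime if and only if there is an integer $a$ with $a^{q-1}\equiv1$ and $a^{(q-1)/\ell}\not\equiv1\pmod q$ for all primes $\ell\mid q-1$. Pratt \cite{Pratt} applied this test recursively to show that primality is in NP. No prime needs to be certified twice, so his certificate is the tree $T(p)$ with equal fringe subtrees merged. Its length in bits has the order of $L(p)$, where
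$$L(n)=\sum_{q\in\cD(n)}\log q .$$
Pomerance \cite{Pomerance} constructed other certificates, which can be checked with $O(\log p)$ multiplications modulo $p$. The question of how Pratt's certificate compares with these for most primes goes back to the same paper, and it is recorded as open by Ford, Konyagin and Luca \cite[Section~1]{FKL}.

It was shown in \cite{FKL} that for almost all $p$, the tree $T(p)$ has $\Theta(\log p)$ vertices and height at most $(\log p)^{0.9503}$. This gives $|\cD(p)|=O(\log p)$ and $L(p)\le(\log p)^{1.9503}$. In the other direction, Pollack \cite{Pollack} proved that $|\cD(p)|>(\log p)^{1/2-\varepsilon}$ for all but $x^{o(1)}$ primes $p\le x$. Luca and Pomerance \cite{LP} obtained a lower bound of order $\log n\log\log n/\log\log\log n$ for $L(n)$, valid for almost all integers $n$. Bayless \cite{Bayless} showed that for every $C$, the Lucas--Pratt proof takes more than $C\log p$ modular multiplications for almost all $p$. A recent preprint \cite{OpenAI} establishes the Poisson--Dirichlet law for the first generation of $T(p)$; we will not need it.

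For random trees, the corresponding problem is well understood \cite{FSS,FGM,Devroye,RW}. Seelbach Benkner and Wagner \cite{SW} treat it in great generality by a \emph{cut-point argument}: below the cut-point there are few possible subtrees, and above it most of the subtrees that occur are different. For increasing trees with $m$ vertices, they obtain $\Theta(m/\log m)$ distinct fringe subtrees. In this paper we carry their argument over to Pratt trees, where $\log p$ takes the place of $m$.

Following \cite{SW}, we allow different notions of distinctness. For example, $T(211)$ has ten vertices and five distinct labels. It has only four distinct fringe subtrees once the labels are erased, because $T(3)$ and $T(5)$ have the same shape. We therefore suppose that the primes are partitioned into classes, subject to one condition:
\begin{itemize}
\item[(C)] There is a constant $\theta\in[0,1)$ such that for all sufficiently large $t$, no class contains more than $t^\theta$ primes up to $t$.
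\end{itemize}
Throughout, $N$ is either a uniformly random prime in $[2,x]$ or a uniformly random integer in $[1,x]$, and our statements apply to both models. An event holds \emph{with high probability} if its probability tends to $1$ as $x\to\infty$.

\begin{theo}\label{thm:master}
Fix a partition of the primes that satisfies (C), and let $A(n)$ be the number of classes that meet $\cD(n)$. There are positive constants $c_1,c_2$ such that for large $x$,
\begin{itemize}
\item[(i)] $\displaystyle c_1\frac{\log x}{\log\log x}\le\Ex(A(N))\le c_2\frac{\log x}{\log\log x}$,
\item[(ii)] $\displaystyle c_1\frac{\log x}{\log\log x}\le A(N)\le c_2\frac{\log x}{\log\log x}$ with high probability.
\end{itemize}
\end{theo}

The first application settles the order of magnitude of the quantity studied by Pollack.

\begin{theo}\label{thm:distinct}
The bounds of Theorem~\ref{thm:master} hold for the number $|\cD(N)|$ of distinct primes in $T(N)$. They also hold for the number of distinct unlabelled, unordered trees among the fringe subtrees of $T(N)$.
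\end{theo}

The same argument, applied at many cut-points simultaneously, gives the length of the certificate. It also determines the order of the logarithm of the field degree considered in \cite{LP} (see Corollary~\ref{cor:degree}).

\begin{theo}\label{thm:length}
There are positive constants $c_3,c_4$ such that for large $x$,
\begin{itemize}
\item[(i)] $c_3\log x\log\log x\le\Ex(L(N))\le c_4\log x\log\log x$,
\item[(ii)] $c_3\log x\log\log x\le L(N)\le c_4\log x\log\log x$ with high probability.
\end{itemize}
\end{theo}

Finally, we consider the cost of verification. Let $c(q)$ be the least number of multiplications that produce $a^{q-1}$ and all the powers $a^{(q-1)/\ell}$ from $a$. Formally, $c(q)$ is the length of a shortest addition chain containing these exponents. Set
$$W(p)=\sum_{q\in\cD(p)}c(q),\qquad W^*(p)=\sum_{q\in\cD(p)}c(q)\log q .$$
So $W$ counts modular multiplications, and $W^*$ weights each of them by the length of its modulus.

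\begin{theo}\label{thm:cost}
Let $p$ be a uniformly random prime in $[2,x]$. Then
\begin{itemize}
\item[(i)] $W(p)=\Theta(\log x\log\log x)$, both in expectation and with high probability,
\item[(ii)] $\Ex(W^*(p))=\Theta((\log x)^2)$.
\end{itemize}
\end{theo}

The comparison with Pomerance's $O(\log p)$ multiplications therefore depends on the measure of cost. Pratt's certificate typically needs more multiplications, by a factor of order $\log\log p$. In the weighted count, its average cost has the same order as that of a single exponentiation modulo $p$.

The proofs in \cite{SW} rely on exact formulas for the number of large fringe subtrees and on the conditional independence of these subtrees. Neither is available for Pratt trees. Sieve bounds lose a constant factor in each generation, which is too much over $\log\log x$ generations. We avoid this loss by estimating a high moment of the excess over a slowly rising threshold (Lemma~\ref{lem:stability}). Independence is replaced by a counting argument: an integer whose forest contains many repetitions has a short description (Lemma~\ref{lem:repeats}).

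\section{Preliminaries}

The letters $p,q,\ell$ denote primes. We write $\rad n$ for the product of the primes dividing $n$, $\tau(n)$ for the number of divisors of $n$, and $a_+=\max(a,0)$. Implied constants are absolute unless a subscript indicates otherwise. The estimates of Chebyshev and Mertens and the bound $n/\varphi(n)\ll\log\log 3n$ are used without comment.

For $t\ge2$, the symbols $\Prob_t$ and $\Ex_t$ refer to a uniformly random prime in $[2,t]$. Since $(\log q)/q\ll\int_q^{2q}dt/(t\pi(t))$, every function $w\ge0$ on the primes satisfies
\begin{equation}\label{eq:partial}
\sum_{a<q\le b}\frac{w(q)\log q}{q}\ll\int_{\max(a,2)}^{2b}\Ex_t(w)\,\frac{dt}{t}.
\end{equation}

An \emph{antichain} is a set of vertices none of which is an ancestor of another. The labels of the children of a vertex multiply to less than its own label. Hence \emph{the labels of an antichain in $T(n)$ have product at most $\rad n$}.

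For a function $u$ on the primes, define
$$Pu(p)=\sum_{q\mid p-1}\frac{\log q}{\log p}\,u(q).$$
If $G(p)=g(p)+\sum_{q\mid p-1}G(q)$ is an additive functional with toll function $g$, then $u(p)=G(p)/\log p$ satisfies $u(p)=Pu(p)+g(p)/\log p$. For the constant function $1$ we have
$$1-P1(p)=\frac{\log(p/\rad(p-1))}{\log p}\ge0 .$$
Let $\cN$ be the set of primes for which this quantity exceeds $(\log p)^{-1/2}$. Every integer $n$ has a square divisor that is at least $n/\rad n$. It follows that
\begin{equation}\label{eq:rad}
|\{n\le x: n/\rad n>t\}|\ll \frac{x}{\sqrt t}\quad(t\ge1),\qquad |\cN\cap[2,x]|\ll x\exp\big(-\tfrac13\sqrt{\log x}\big).
\end{equation}

\subsection{Sieve estimates}

We use three standard forms of the upper bound sieve. See \cite[Theorems~2.2 and~2.3]{HR} for the first two and \cite[Lemma~6.3]{IK} for the third.
\begin{itemize}
\item[(S1)] Let $q$ be a prime, $M\ge2$, and let $\cG$ be a set of odd primes up to $M$. The number of $m\le M$ such that $mq+1$ is prime and $m$ has no prime factor in $\cG$ is
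$$\ll\frac{M}{\log M}\exp\Big(-\sum_{\ell\in\cG}\frac1\ell\Big).$$
\item[(S2)] Let $a_i\ge1$ and $b_i$ be integers ($1\le i\le j$) with $E=\prod_ia_i\prod_{i<i'}|a_ib_{i'}-a_{i'}b_i|\ne0$, and let $M\ge2$. The number of $m\le M$ for which all $a_im+b_i$ are prime is $\ll_j(E/\varphi(E))^jM/(\log M)^j$.
\item[(S3)] For $z\ge2$ there are weights $\lambda_d\in[-1,1]$, supported on squarefree $d\le z$, with $\lambda_1=1$ and $\sum_{d\mid n}\lambda_d\ge0$ for all $n$, such that
$$\sum_d\frac{\lambda_d\varrho(d)}{d}\ll\prod_{\ell\le z}\Big(1-\frac{\varrho(\ell)}\ell\Big)$$
for every multiplicative function $\varrho$ with $0\le\varrho(\ell)\le\min(2,\ell-1)$.
\end{itemize}

Let $R_0(q,M)$ be the number of $m\le M$ for which $mq+1$ is prime. For $h\ge1$, let $R_h(q,M)$ be the number of $m\le M$ for which both $mq+1$ and $h(mq+1)+1$ are prime. Put
$$\beta_0(Q)=\frac1{\log Q},\qquad\beta_h(Q)=\Big(\frac{\log\log Q}{\log Q}\Big)^2\quad(h\ge1).$$
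When $M$ is much smaller than $q$, (S2) only saves powers of $\log M$. On average over $q$ one can save powers of $\log q$ instead. This idea goes back to Hooley \cite{Hooley}; we prove the version that we need.

\begin{lemma}\label{lem:average}
Let $Q\ge32$, $M\ge1$, $0\le h\le Q$ and $0\le w\le1$. Then
$$\sum_{Q<q\le2Q}w(q)R_h(q,M)\ll M\beta_h(Q)\sum_{Q<q\le2Q}w(q)+QM^{1/2}(\log Q)^7 .$$
\end{lemma}

\begin{proof}
We define sets $\Omega_\ell$ of non-zero residues modulo $\ell$. If $h=0$, let $\Omega_\ell=\{-1\}$. If $h\ge1$, let $\Omega_\ell=\{-1,-1-h^{-1}\}$ when $\ell\nmid h(h+1)$, and $\Omega_\ell=\emptyset$ otherwise. For squarefree $d$, let $\Omega_d$ consist of the residues modulo $d$ that lie in $\Omega_\ell$ for all $\ell\mid d$, and put $\varrho(d)=|\Omega_d|\le\tau(d)$. For $a\in\Omega_d$, set
$$\psi_{d,a}(n)=|\{m\le M: mn\equiv a \pmod d\}|-M/d$$
if $\gcd(n,d)=1$, and $\psi_{d,a}(n)=0$ otherwise. Note that $|\psi_{d,a}|\le1$.

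Let $z=Q^{1/5}$. If $m$ is counted by $R_h(q,M)$, then $mq$ avoids $\Omega_\ell$ for all $\ell\le z$. So (S3) gives
$$R_h(q,M)\le M\sum_d\frac{\lambda_d\varrho(d)}d+\Delta(q)\ll M\beta_h(Q)+|\Delta(q)|,\qquad\Delta(n)=\sum_d\lambda_d\sum_{a\in\Omega_d}\psi_{d,a}(n).$$
We estimate the mean square of $\Delta$ over all integers in $(Q,2Q]$.

Take squarefree $d_1,d_2\le z$ and $a_i\in\Omega_{d_i}$, and write $g=\gcd(d_1,d_2)$ and $e=d_2/g$. Then $e$ is coprime to $d_1$, and $\psi_{d_1,a_1}\psi_{d_2,a_2}$ has period $[d_1,d_2]=d_1e$. Fix $n$ modulo $d_1$, coprime to $d_1$, and sum $\psi_{d_2,a_2}(n)$ over $n$ modulo $e$. The result is
$$|\{m\le M: mn\equiv a_2 \pmod g,\ \gcd(m,e)=1\}|-\varphi(e)M/d_2,$$
which is at most $\tau(e)$ in absolute value by inclusion--exclusion. Moreover, $\sum_{n\bmod d_1}|\psi_{d_1,a_1}(n)|\le2M$. Hence the sum of $\psi_{d_1,a_1}\psi_{d_2,a_2}$ over a full period has absolute value at most $2M\tau(d_2)$. Bounding one incomplete period trivially, we obtain
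$$\sum_{Q<n\le2Q}\Delta(n)^2\ll\sum_{d_1,d_2}\tau(d_1)\tau(d_2)\Big(\frac{QM\tau(d_2)}{[d_1,d_2]}+z^2\Big)\ll QM\prod_{\ell\le z}\Big(1+\frac{14}\ell\Big)+z^4(\log z)^2 .$$
This is $O(QM(\log Q)^{14})$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Slow and regular primes}

Lemma~\ref{lem:average} is of no use when $M$ is very small, so the corresponding edges of the tree will be skipped. Fix an integer $k\ge1$, let $x$ be sufficiently large in terms of $k$, and put
$$H=\exp\big((\log\log x)^2\big).$$
Call a prime $p>x^{1/3}$ \emph{slow} if $p=hq+1$ with $q$ prime and $h\le H$. This representation is unique, because $q>H$. Starting from a prime $p=p_0\in(\sqrt x,x]$, write $p_i=h_ip_{i+1}+1$ in this way for as long as $p_i$ is slow. The terms with $i\le k+1$ all exceed $x^{1/3}$. We call $p$ \emph{regular} if the sequence reaches a prime $p_j$ that is not slow for some $j\le k$, and none of $p_0,\ldots,p_j$ lies in $\cN$. We then write $\hat p=p_j$. Primes up to $\sqrt x$ are not regular.

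\begin{lemma}\label{lem:regular}
We have $\Prob_x(p\text{ is not regular})\le(\log x)^{-k}$.
\end{lemma}

\begin{proof}
The primes up to $\sqrt x$ are negligible. By \eqref{eq:rad}, so are the at most $(k+1)H^k|\cN\cap[2,x]|$ primes for which one of $p_0,\ldots,p_k$ lies in $\cN$. For the remaining primes that are not regular, $p_0,\ldots,p_k$ are all slow. Fix $h_0,\ldots,h_k$. Then $p_0,\ldots,p_{k+1}$ are linear forms $a_im+b_i$ in $m=p_{k+1}\le x/(h_0\cdots h_k)$. No two are proportional, since $b_i/a_i=b_{i+1}/a_{i+1}+1/a_i$. The number $E$ in (S2) is at most $x$, so these primes number
$$\ll_k x\Big(\frac{\log\log x}{\log x}\Big)^{k+2}\Big(\sum_{h\le H}\frac1h\Big)^{k+1}\ll_k\frac{x(\log\log x)^{3k+4}}{(\log x)^{k+2}} .$$
Dividing by $\pi(x)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:step}
Let $0\le w\le1$, and set $S=\sum_{q\le x/H}w(q)(\log q)/q$. Then
\begin{itemize}
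\item[(a)] $\displaystyle\frac1{\pi(x)}\sum_{p\text{ regular, not slow}}Pw(p)\ll\frac S{\log x}+(\log x)^{-k}$,
\item[(b)] $\displaystyle\frac1{\pi(x)}\sum_{p\text{ regular, slow}}Pw(\hat p)\le\frac S{(\log x)^{3/2}}+(\log x)^{-k}$.
\end{itemize}
The implied constant in (a) does not depend on $k$.
\end{lemma}

\begin{proof}
Let $x/H^k\le x'\le x$ and $0\le h\le H$. Let $U_h(x')$ be the sum of $Pw(p)$ over the primes $p\in(x^{1/3},x']$ that are not slow, where for $h\ge1$ we also require $hp+1$ to be prime. If $q$ divides $p-1$ for such a prime, then $(p-1)/q>H$. Therefore
$$U_h(x')\le\frac3{\log x}\sum_{q\le x'/H}w(q)\log q\;R_h(q,x'/q).$$
For $q\le\sqrt x$ we have $x'/q\ge x^{1/3}$, and (S2) gives $R_h(q,x'/q)\ll\beta_h(x)x'/q$; here $E=q$ if $h=0$ and $E=hq^3$ otherwise. We split the remaining $q$ into $O(\log x)$ ranges $(Q,2Q]$ and apply Lemma~\ref{lem:average} with $M=x'/Q\ge H$. This yields
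\begin{equation}\label{eq:U}
U_h(x')\ll x'\Big(\frac{\beta_h(x)S}{\log x}+\frac{(\log x)^8}{\sqrt H}\Big).
\end{equation}
Since $H$ grows faster than every power of $\log x$, the case $h=0$, $x'=x$ gives (a).

A regular slow prime is determined by some $j\in\{1,\ldots,k\}$, the numbers $h_0,\ldots,h_{j-1}$ and the prime $\hat p\le x/(h_0\cdots h_{j-1})$. Moreover, $h_{j-1}\hat p+1$ is prime. So the sum in (b) is at most
$$\sum_{j=1}^k\ \sum_{h_0,\ldots,h_{j-1}\le H}U_{h_{j-1}}\Big(\frac x{h_0\cdots h_{j-1}}\Big)\ll_k x(\log\log x)^{2k}\Big(\frac{(\log\log x)^2S}{(\log x)^3}+\frac{(\log x)^8}{\sqrt H}\Big)$$
by \eqref{eq:U}, and (b) follows.
\end{proof}

\subsection{Additive functionals}

The constant in Lemma~\ref{lem:step}(a) may be large. We show next that it can be overcome by passing to a high moment, provided that the function vanishes at sufficiently many primes.

\begin{lemma}\label{lem:contraction}
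There are absolute constants $\delta\in(0,\frac13)$ and $r\in\{2,3,\ldots\}$ with the following property. Put
$$\varepsilon=\delta^5,\qquad k=r+1,\qquad\gamma=\frac1{2r},\qquad\|v\|_t=(\Ex_t|v|^r)^{1/r}.$$
Let $x$ exceed a suitable absolute constant, and let $V\ge1$. Suppose that $0\le v(p)\le2\log p$ for all $p$, and that
\begin{itemize}
\item[(a)] $\|v\|_t\le V(\log t)^{-\gamma}$ for $2\le t\le x/2$,
\item[(b)] $v$ vanishes on a set $\cG$ of primes in $(x^\varepsilon,x^\delta]$ with $\sum_{\ell\in\cG}1/\ell\ge2\log(1/\delta)$.
\end{itemize}
Then
$$\frac1{\pi(x)}\sum_{p\text{ regular}}\big(Pv(\hat p)\big)^r\le\frac12V^r(\log x)^{-1/2}.$$
\end{lemma}

\begin{proof}
We fix $\delta$ and $r$ at the end. Implied constants do not depend on them. Terms $o(\cdot)$ may depend on $\delta$ and $r$, but are uniform in $v$, $V$ and $\cG$. Write $w=v^r$ and $\Gamma=V^r(\log x)^{-1/2}$. By (a) and \eqref{eq:partial}, we have for $0\le a<1$
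\begin{equation}\label{eq:tail}
\frac1{\log x}\sum_{x^a<q\le x/H}\frac{w(q)\log q}q\ll\frac{V^r}{\log x}\int_{x^a}^x\frac{dt}{t\sqrt{\log t}}\ll(1-a)\Gamma .
\end{equation}
On the primes up to $x$ we have $w\le(2\log x)^r$. So Lemma~\ref{lem:step} applies to $w$ and its restrictions, with an additive error $O(2^r/\log x)=o(\Gamma)$. Since $P1\le1$, H\"older's inequality gives $(Pv)^r\le Pw$. We distinguish three kinds of regular primes.

The slow primes contribute $o(\Gamma)$, by Lemma~\ref{lem:step}(b) and \eqref{eq:tail}.

Suppose next that $p$ is not slow and that $p-1$ has a prime factor in $\cG$. The weights $\log q/\log p$ of the prime factors $q\notin\cG$ of $p-1$ then add up to at most $1-\varepsilon$. So H\"older's inequality improves to $(Pv(p))^r\le(1-\varepsilon)^{r-1}Pw(p)$. By Lemma~\ref{lem:step}(a) and \eqref{eq:tail}, these primes contribute $O((1-\varepsilon)^{r-1}\Gamma)+o(\Gamma)$.

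Finally, suppose that $p$ is not slow and that $p-1$ has no prime factor in $\cG$. We split the sum defining $Pw(p)$ at $x^{1-\delta}$. The terms with $q>x^{1-\delta}$ contribute $O(\delta\Gamma)+o(\Gamma)$, by Lemma~\ref{lem:step}(a) and \eqref{eq:tail} with $a=1-\delta$. For $q\le x^{1-\delta}$, we use (S1) with $M=x/q\ge x^\delta$. These terms contribute
$$\ll\frac{\log x}x\sum_{q\le x^{1-\delta}}\frac{w(q)\log q}{\log x}\cdot\frac{x\,\delta^2}{q\,\delta\log x}\ll\delta\Gamma .$$

The total is at most $C_0(\delta+(1-\varepsilon)^{r-1})\Gamma+o(\Gamma)$ for an absolute constant $C_0\ge1$. Take $\delta=1/(8C_0)$, and then choose $r$ so large that $(1-\varepsilon)^{r-1}\le\delta$.
\end{proof}

From now on, $\delta,r,\varepsilon,k,\gamma$ have these values. The next lemma is our main tool. It says that a bound known up to some point $X$ persists beyond $X$, with a loss that does not grow with the number of generations.

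\begin{lemma}\label{lem:stability}
There is an absolute constant $K\ge1$ with the following property. Let $B\ge1$ and $X\ge2$. Suppose that $0\le u(p)\le2\log p$ for all $p$, and that
\begin{itemize}
\item[(a)] $u(p)\le Pu(p)+B(\log p)^{-\gamma}$ for all $p\notin\cN$,
\item[(b)] $\|u\|_t\le B(\log t)^{-\gamma}$ for $2\le t\le X$.
\end{itemize}
Then for every $x\ge2$, there is a random variable $\xi\ge0$ with $\Ex(\xi)\ll B(\log x)^{-\gamma}$ such that
$$\sum_{q\mid N}u(q)\log q\le\big(KB(\log X)^{-\gamma}+\xi\big)\log x .$$
\end{lemma}

\begin{proof}
Let $K_1,K_2\ge1$ be large absolute constants, and put $V=K_1B$. Define a non-decreasing threshold by $b(t)=0$ for $t\le X$ and
$$b(t)=K_2V\big(2(\log X)^{-\gamma}-(\log t)^{-\gamma}\big)\qquad\text{for }t>X.$$
We claim that
\begin{equation}\label{eq:claim}
\|(u-b(x))_+\|_x\le V(\log x)^{-\gamma}\qquad\text{for all }x\ge2 .
\end{equation}
For $x\le X$ this follows from (b). For $x$ below any given absolute constant, it follows from $u(p)\le2\log p$ once $K_1$ is large enough. By induction over dyadic ranges, we may therefore assume that $x$ is large, that $x>X$, and that \eqref{eq:claim} holds with $x$ replaced by any $t\in[2,x/2]$.

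We apply Lemma~\ref{lem:contraction} to $v=(u-b(x))_+$. Its first hypothesis holds because $b$ is non-decreasing. For the second, put $K_3=K_2(2^\gamma-1)$. For $t\le\sqrt x$ we have
$$b(x)-b(t)\ge K_3V(\log x)^{-\gamma},$$
both when $t\le X$ and when $t>X$. Markov's inequality and the induction hypothesis now give
$$\Prob_t(v>0)\le K_3^{-r}\Big(\frac{\log x}{\log t}\Big)^{1/2}\le K_3^{-r}\varepsilon^{-1/2}\qquad(x^\varepsilon\le t\le\sqrt x).$$
By \eqref{eq:partial}, the primes $\ell\in(x^\varepsilon,x^\delta]$ with $v(\ell)>0$ have reciprocal sum $O(K_3^{-r}\varepsilon^{-3/2})$. We fix $K_2$ so that this is at most $1$. The reciprocal sum of all primes in this interval is $4\log(1/\delta)+o(1)$, so the second hypothesis holds as well.

Now let $p$ be regular, with sequence $p_0,\ldots,p_j=\hat p$. For $i<j$, all prime factors of $p_i-1$ other than $p_{i+1}$ divide $h_i\le H$. Hence
$$Pu(p_i)\le u(p_{i+1})+\frac{2(\log H)^2}{\log p_i}\le u(p_{i+1})+(\log x)^{-\gamma}.$$
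Applying (a) to $p_0,\ldots,p_j$ in turn gives $u(p)\le Pu(\hat p)+4(k+1)B(\log x)^{-\gamma}$. Since $P1\le1$ and $b(x)\ge0$, we also have $Pu\le Pv+b(x)$. Therefore
$$v(p)\le Pv(\hat p)+4(k+1)B(\log x)^{-\gamma}.$$
By Lemma~\ref{lem:regular}, the primes that are not regular contribute at most $2(\log x)^{1-k/r}\le2(\log x)^{-\gamma}$ to $\|v\|_x$. Minkowski's inequality and Lemma~\ref{lem:contraction} yield
$$\|v\|_x\le\big(2^{-1/r}K_1+4(k+1)+2\big)B(\log x)^{-\gamma}.$$
This is at most $V(\log x)^{-\gamma}$ if $K_1$ is large enough, which proves \eqref{eq:claim}.

Set $K=2K_1K_2$ and $v^*=(u-KB(\log X)^{-\gamma})_+$. By \eqref{eq:claim}, we have $\Ex_t(v^*)\le\|v^*\|_t\le V(\log t)^{-\gamma}$ for all $t\ge2$. The asserted inequality holds with
$$\xi=\frac1{\log x}\sum_{q\mid N}v^*(q)\log q .$$
If $N$ is a random prime, then $\Ex(\xi)\le\Ex_x(v^*)$. If $N$ is a random integer, then $\Prob(q\mid N)\le1/q$, and we use \eqref{eq:partial}. In both cases $\Ex(\xi)\ll B(\log x)^{-\gamma}$.
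\end{proof}

\section{Proof of Theorem~\ref{thm:master}}

For both bounds, the cut-point is a fixed power of $\log x$. We begin with the upper bound, since the lower bound makes use of it.

\subsection{The upper bound}

Let $Z_y(n)$ be the number of vertices of $T(n)$ whose label exceeds $y$. Let $G_y(n)$ be the sum of the logarithms of the labels in $(y,y^2]$, taken over all vertices and hence with repetitions.

\begin{lemma}\label{lem:G}
For $2\le y\le x$, we have $G_y(N)\le(2K+\xi_y)\log x$, where $\xi_y\ge0$ and $\Ex(\xi_y)\ll(\log y/\log x)^\gamma$.
\end{lemma}

\begin{proof}
Put $u(p)=G_y(p)/\log p$. A child with an odd label has less than half the label of its parent, so odd labels occur on at most $\log p/\log2$ levels of $T(p)$. Each level is an antichain, and thus $u(p)\le2\log p$. Moreover, $u-Pu$ is the indicator function of $(y,y^2]$, and $u$ vanishes on $[2,y]$. So Lemma~\ref{lem:stability} applies with $X=y$ and $B=(2\log y)^\gamma$. It remains to note that $G_y(N)=\sum_{q\mid N}u(q)\log q$.
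\end{proof}

We apply the lemma to the numbers $y_j=y^{2^j}$, $j\ge0$, that lie below $x$. This gives
\begin{equation}\label{eq:Z}
Z_y(N)\le\sum_j\frac{G_{y_j}(N)}{\log y_j}\le(4K+\xi)\frac{\log x}{\log y},
\end{equation}
where $\xi=\sum_j2^{-j}\xi_{y_j}$ has expectation $O((\log y/\log x)^\gamma)$.

A class that meets $\cD(N)$ contains either a prime up to $y$ or the label of a vertex counted by $Z_y(N)$. Hence
$$A(N)\le\pi(y)+Z_y(N).$$
We choose $y=\log x$. Then $\pi(y)\ll\log x/\log\log x$, and $\Ex(\xi)\to0$ in \eqref{eq:Z}. The upper bound in (i) follows at once, and the one in (ii) follows from Markov's inequality.

\subsection{The lower bound}

Let $2\le y\le Y$. Let $\cC$ be the set of vertices of $T(n)$ that have a label in $(y,Y]$ and that either are roots or have a parent with label greater than $Y$. This is an antichain. We write $\Pi(n)=\Pi_{y,Y}(n)$ for the product of its labels. We show first that $\Pi(N)$ is usually large, and then that repetitions account for only a part of it.

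\begin{lemma}\label{lem:cut}
There is an absolute constant $K'$ such that for $2\le y\le Y\le x$,
$$\log\rad N-\log\Pi(N)\le\Big(K'\Big(\frac{\log y}{\log Y}\Big)^\gamma+\xi\Big)\log x,$$
where $\xi\ge0$ and $\Ex(\xi)\ll(\log y/\log x)^\gamma$.
\end{lemma}

\begin{proof}
Put $u(p)=1-\log\Pi(p)/\log p\in[0,1]$, so that the left side equals $\sum_{q\mid N}u(q)\log q$. We have $u(p)=1$ for $p\le y$ and $u(p)=0$ for $y<p\le Y$. For $p>Y$ we have $\Pi(p)=\prod_{q\mid p-1}\Pi(q)$, and thus $u(p)=Pu(p)+1-P1(p)$. By the definition of $\cN$, hypothesis (a) of Lemma~\ref{lem:stability} holds whenever $B\ge2(\log y)^\gamma$. For $2\le t\le Y$,
$$\|u\|_t^r=\frac{\pi(\min(t,y))}{\pi(t)}\ll\Big(\frac{\log y}{\log t}\Big)^{1/2}.$$
So Lemma~\ref{lem:stability} applies with $X=Y$ and with $B$ equal to a suitable absolute constant times $(\log y)^\gamma$.
\end{proof}

Order the roots of $T(n)$, and the children of each vertex, by their labels. For every class that occurs among the labels of $\cC$, call the leftmost vertex of $\cC$ with a label in that class its \emph{representative}. Let $\Pi^*(n)$ be the product of the labels of the representatives. With $\theta$ as in (C), put $\eta=(1-\theta)/12$.

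The next lemma replaces the count of isomorphic pairs in \cite{SW}. The device of describing a prime by a tree together with a list of cofactors is taken from \cite[Section~3]{FKL}.

\begin{lemma}\label{lem:repeats}
Uniformly for $(\log x)^{1/\eta}\le y\le Y$, at most $x^{1-\eta+o(1)}$ integers $n\le x$ satisfy both
$$Z_y(n)\le\frac{\log x}{\sqrt{\log\log x}}\qquad\text{and}\qquad\frac{\Pi(n)}{\Pi^*(n)}\ge x^{1/4}.$$
\end{lemma}

\begin{proof}
Given such an $n$, join the roots of $T(n)$ to a new root with label $n+1$. Call the new root and the vertices with labels greater than $Y$ \emph{inner}. Delete everything except the inner vertices and $\cC$. What remains is a plane tree with at most $Z_y(n)+1=o(\log x)$ vertices.

For an inner vertex $a$ with label $m$, let $s_a$ be $m-1$ divided by the product of the labels of its remaining children. This is a positive integer. Multiplying over all inner vertices shows that $\Pi(n)\prod_as_a\le n$. We record the following data.
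\begin{itemize}
\item[(1)] The unlabelled plane tree, with its inner vertices marked.
\item[(2)] The partition of $\cC$ according to the classes of the labels.
\item[(3)] One positive integer for each vertex: $s_a$ for an inner vertex $a$, the label for a representative, and for every other vertex of $\cC$ the rank of its label within its class, in increasing order.
\end{itemize}
These data determine the labels in $\cC$. They then determine the labels of the inner vertices from the bottom up, and hence $n$.

There are at most $8^i$ marked plane trees with $i$ vertices, so there are $x^{o(1)}$ choices in (1). Since $y^{|\cC|}\le x$, the number of choices in (2) is at most
$$|\cC|^{|\cC|}\le(\log x)^{\log x/\log y}\le x^\eta .$$
By (C), the rank of a label $q>y$ is at most $q^\theta$ once $x$ is large. So the integers in (3) have product at most
$$x\Big(\frac{\Pi^*(n)}{\Pi(n)}\Big)^{1-\theta}\le x^{1-3\eta}.$$
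The number of lists of $i$ positive integers with product at most $t$ is at most $t^{1+\eta}\zeta(1+\eta)^i$. As $i=o(\log x)$, there are at most $x^{1-2\eta+o(1)}$ choices in (3). Multiplying the three bounds proves the lemma.
\end{proof}

Fix an absolute constant $\Lambda\ge2$ with $K'\Lambda^{-\gamma}\le\frac18$. We use the cut-points
$$t_j=(\log x)^{\Lambda^j/\eta}\qquad\text{for all }j\ge0\text{ with }\log t_j\le\sqrt{\log x}.$$
Their number is asymptotic to $\log\log x/(2\log\Lambda)$. By \eqref{eq:rad} and \eqref{eq:Z}, the inequalities
$$\rad N\ge x^{3/4}\qquad\text{and}\qquad Z_{\log x}(N)\le\frac{\log x}{\sqrt{\log\log x}}$$
hold with high probability.

For each $j$, take $y=t_j$ and $Y=t_j^\Lambda$. The variable $\xi$ in Lemma~\ref{lem:cut} exceeds $\frac18$ with probability $O((\log x)^{-\gamma/2})$, and $N$ is one of the integers counted in Lemma~\ref{lem:repeats} with probability at most $x^{-\eta+o(1)}$. If neither happens and the two displayed inequalities hold, then $\Pi(N)\ge x^{1/2}$ and $\Pi(N)/\Pi^*(N)<x^{1/4}$. A union bound shows that with high probability,
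\begin{equation}\label{eq:all}
\Pi^*_{t_j,t_j^\Lambda}(N)\ge x^{1/4}\qquad\text{for all these }j\text{ simultaneously.}
\end{equation}
For $j=0$, the representatives lie in different classes and have labels at most $t_0^\Lambda$. Therefore
$$A(N)\ge\frac{\log x}{4\Lambda\log t_0}=\frac\eta{4\Lambda}\cdot\frac{\log x}{\log\log x}$$
with high probability. As $A(N)\ge0$, this also gives the lower bound in expectation, and Theorem~\ref{thm:master} is proved. \qed

\section{Applications: Euler chains}

\subsection{Distinct primes and distinct shapes}

The partition of the primes into singletons satisfies (C) with $\theta=0$. This proves the first statement of Theorem~\ref{thm:distinct}. For the second, we put two primes into the same class if their Pratt trees have the same \emph{shape}, that is, if they agree as unlabelled, unordered rooted trees. We only have to verify (C).

\begin{lemma}
There is a constant $\theta<1$ such that for every $t\ge2$, at most $t^\theta$ primes $p\le t$ have a Pratt tree of any given shape.
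\end{lemma}

\begin{proof}
Choose $\theta<1$ so close to $1$ that $(p-1)^\theta/(p^\theta-1)\le1.01$ for all $p\ge3$, and
$$\sum_{a\ge1}2^{-a\theta}\le1.01,\qquad\sum_{a\text{ odd}}2^{-a\theta}\le0.7,\qquad\sum_{i\ge0}2^{-2^i\theta}\le0.85 .$$
This is possible because the ratio tends to $1$ uniformly in $p$ as $\theta\to1$, while the three sums tend to $1$, $\frac23$ and $0.816\ldots$ respectively. For a shape $F$, let $\sigma(F)$ be the sum of $1/(p^\theta-1)=\sum_{a\ge1}p^{-a\theta}$ over the primes of that shape. The one-vertex shape belongs only to the prime $2$. We show by induction that $\sigma(F)\le0.9$ for every other shape, which implies the lemma.

The root of $F$ has one branch consisting of a single vertex, with label $2$. Let $F_1,\ldots,F_d$ be its other branches. A prime of shape $F$ has the form $p=2^am+1$, where $a\ge1$ and $m$ is a product of powers of primes of shapes $F_1,\ldots,F_d$. The sum of $m^{-\theta}$ over all such $m$ is at most $\prod_i\sigma(F_i)$. There are four cases.
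\begin{itemize}
\item If $d=0$, then $p$ is a Fermat prime and $a$ is a power of $2$. So $\sigma(F)\le1.01\cdot0.85<0.86$.
\item If $d\ge2$, then $\sigma(F)\le1.01^2\cdot0.9^2<0.9$.
\item If $d=1$ and $F_1$ is the shape of the Fermat primes, then $\sigma(F)\le1.01^2\cdot0.86<0.9$.
\item If $d=1$ and $F_1$ is any other shape, then $3\nmid m$ and $p>3$. For each $m$, the condition $3\nmid2^am+1$ fixes the parity of $a$. So $\sigma(F)\le1.01\cdot0.7\cdot0.9<0.9$. \qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem~\ref{thm:distinct}.

\subsection{The product of the primes in an Euler chain}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $\tilde L(n)\ge L(n)$ be the sum of the logarithms of the labels of all vertices of $T(n)$. The vertices with label $2$ form an antichain, so they contribute at most $\log n$. For the other vertices, we apply Lemma~\ref{lem:G} to the numbers $y=2^{2^j}<x$. For large $x$ there are at most $2\log\log x$ of them, and the corresponding values of $\Ex(\xi_y)$ have a bounded sum. Hence
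\begin{equation}\label{eq:Ltilde}
\tilde L(N)\le(4K\log\log x+1+\xi)\log x,\qquad\text{where }\xi\ge0\text{ and }\Ex(\xi)\ll1 .
\end{equation}
This gives both upper bounds.

For the lower bounds, we use \eqref{eq:all} for the partition into singletons. The product on its left side then consists of distinct primes from $\cD(N)\cap(t_j,t_j^\Lambda]$. These intervals are disjoint, so with high probability
$$L(N)\ge\Big(\frac1{8\log\Lambda}-o(1)\Big)\log x\log\log x .$$
The lower bound in expectation follows.
\end{proof}

Luca and Pomerance \cite{LP} consider the smallest number field that contains the $n$th roots of unity and can be reached from $\mathbb Q$ by a sequence of irreducible radical Galois extensions. They show that its degree is $D(n)=\varphi(m)$, where $m$ is the least multiple of $n$ that is divisible by every prime in $\cD(n)$. We have $L(n)\le\log m\le L(n)+\log n$ and $\sqrt{m/2}\le\varphi(m)\le m$. Theorem~\ref{thm:length} therefore has the following consequence.

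\begin{corollary}\label{cor:degree}
There are positive constants $c_5,c_6$ such that
$$n^{c_5\log\log n}\le D(n)\le n^{c_6\log\log n}$$
for all $n$ in a set of asymptotic density $1$.
\end{corollary}

\section{Applications: primality certificates}

To prove Theorem~\ref{thm:cost}, we need an efficient way to compute all the powers required at one vertex. We use a weighted form of the familiar method of recursive splitting (compare \cite{CLG}). Note that $c(2)=0$.

\begin{lemma}\label{lem:chain}
For every odd prime $q$,
$$\log q\ll c(q)\ll\log q+\sum_{\ell\mid q-1}\log\ell\cdot\log\frac{\log q}{\log\ell}.$$
\end{lemma}

\begin{proof}
One multiplication at most doubles the largest exponent, which gives the lower bound.

For $\ell\mid q-1$, let $d_\ell$ be the least integer with $2^{d_\ell}\ge\log q/\log\ell$. Then $\sum_\ell2^{-d_\ell}\le1$. By Kraft's inequality, there is a full binary tree whose leaves are the primes $\ell\mid q-1$, with $\ell$ at depth at most $d_\ell$. For a node $e$, let $m_e$ be the product of the primes at or below $e$. We compute the powers $a^{(q-1)/m_e}$ from the top down, by repeated squaring. The power at the root costs $O(\log q)$ multiplications. The powers at the two children of $e$ are obtained from the one at $e$ with $O(\log m_e)$ multiplications. The sum of $\log m_e$ over all internal nodes is at most $\sum_\ell d_\ell\log\ell$. One more squaring turns $a^{(q-1)/2}$ into $a^{q-1}$.
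\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Lemma~\ref{lem:chain} gives $W(p)\gg L(p)-\log2$, so the lower bounds in (i) follow from Theorem~\ref{thm:length}. For the upper bounds, put $\Psi(q)=\log q\cdot\log(\log q/\log2)\ge0$. Since $\sum_{\ell\mid q-1}\log\ell\le\log q$, the sum in Lemma~\ref{lem:chain} is at most $\Psi(q)-\sum_{\ell\mid q-1}\Psi(\ell)$. These differences telescope when we add them over all vertices of $T(p)$. Thus $W(p)\ll\tilde L(p)+\Psi(p)$, and (i) follows from \eqref{eq:Ltilde}.

The root alone gives the lower bound in (ii). For the upper bound, let $2\le Y\le x$ and $y\le Y$. Let $J_{y,Y}(p)$ be the sum of the logarithms of the labels of those vertices that have label at most $y$ and a parent with label greater than $Y$. This sum is zero if $y<2$. Otherwise, these vertices and $\cC$ together form an antichain, so $J_{y,Y}(p)\le\log p-\log\Pi_{y,Y}(p)$. By Lemma~\ref{lem:cut},
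\begin{equation}\label{eq:J}
\Ex(J_{y,Y}(p))\ll\Big(\frac{\log y}{\log Y}\Big)^\gamma\log x .
\end{equation}
If $Y<q\le Y^2$ and $\ell\mid q-1$, then
$$\log\frac{\log q}{\log\ell}\le1+\big|\{i\ge0:\ell\le Y^{e^{-i}}\}\big| .$$
Hence Lemma~\ref{lem:chain} gives
$$\sum_{\substack{q\in\cD(p)\\Y<q\le Y^2}}c(q)\ll G_Y(p)+\sum_{i\ge0}J_{Y^{e^{-i}},Y}(p).$$
By Lemma~\ref{lem:G} and \eqref{eq:J}, the right side has expectation $O(\log x)$. So the primes in $(Y,Y^2]$ contribute $O(\log Y\log x)$ to $\Ex(W^*(p))$. Summing over $Y=2^{2^j}<x$ proves (ii).
\end{proof}

Suppose that a multiplication modulo a $b$-bit number takes $\mathsf M(b)$ bit operations, where $\mathsf M(b)/b$ is non-decreasing. Let $b$ be the bit length of $x$. The multiplications in the certificate of a prime $p\le x$ then take $O(W^*(p)\,\mathsf M(b)/b)$ bit operations. By Theorem~\ref{thm:cost}(ii), their average cost is $O(b\,\mathsf M(b))$, which is the cost of one Fermat test by repeated squaring.

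\section{Conclusion}

We have found the typical order of magnitude of the number of distinct primes in a Pratt tree, of the length of Pratt's certificate, and of the work needed to check it. Our constants come from upper bound sieves, and those in the upper and lower bounds do not match. The branching random walk model of \cite{FKL} suggests that $G_y(N)$ is close to $\log2\cdot\log x$ when $y$ is large and $\log y=o(\log x)$. This heuristic leads to the question of whether
$$\frac{|\cD(N)|}{\log x/\log\log x}\overset{p}{\to}1\qquad\text{and}\qquad\frac{L(N)}{\log x\log\log x}\overset{p}{\to}1 .$$
A proof would seem to require the joint distribution of several consecutive generations of the tree, whereas \cite{OpenAI} concerns the first one. It would also be interesting to understand the cut-point for individual primes. According to \cite[Conjecture~1]{EGPS}, for every fixed $\epsilon>0$ and every prime $q>(\log x)^{1+\epsilon}$, the probability that $q$ belongs to $\cD(N)$ should tend to zero. Our estimates control this probability only on average over $q$.

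\end{document}
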